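\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{theo}{Theorem}[section]
\newenvironment{demo}{\par\noindent{\it Proof.--} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Essential self-adjointness on metrically non complete graphs:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Colin de Verdi\`ere, Torki-Hamza and
Truc on the essential self-adjointness of Schr\"odinger operators on metrically
non complete graphs. The only test function is the distance to the complement
of a finite set, and their regularity assumption on the graph is not needed.
\end{abstract}

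\section{Introduction}

This note concerns the main theorem of Colin de Verdi\`ere, Torki-Hamza and
Truc in \cite{CTT} (Theorem 4.2), which extends to non complete graphs the work
of Torki-Hamza \cite{To} on complete ones. Take a graph of degree at most $N$,
with weights $\omega$ on the vertices and $c$ on the edges, and give the edges
the lengths $\min\{\omega_x,\omega_y\}\,c_{x,y}^{-1/2}$. Let $D$ be the
distance to the metric boundary. The theorem says that $\Delta_{\omega,c}+W$ is
essentially self-adjoint if $W-N/(2D^2)$ is bounded from below and the graph is
\emph{regular}. Regularity means that, for small $\varepsilon>0$, a bounded set
contains only finitely many vertices of $\{D\geq\varepsilon\}$ having a
neighbor in $\{D<\varepsilon\}$. For criteria of this kind on Euclidean
domains, see Brusentsev \cite{Br} and G.~and I.~Nenciu \cite{NN}.

The proof in \cite{CTT} follows the method of \cite{NN}. It multiplies a
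solution by a piecewise affine function of $D$ and by a second cut-off in the
distance to a fixed vertex, then takes three successive limits. To show that
the product has finite support, it uses regularity to build an auxiliary
complete graph and applies the discrete Hopf--Rinow theorem of \cite{HKMW}.
Later proofs keep the piecewise affine function of $D$. Milatovic and Truc
\cite[Theorem 1]{MT1} state the result for intrinsic path metrics and magnetic
fields, without regularity. Their argument, however, needs a function of $D$
alone to have finite support, which can fail (see Section \ref{example}), and
their later extension to vector bundles \cite[Theorem 2.3]{MT2} assumes
regularity. Schmidt \cite[Theorem 5.4]{Sch} adapts that proof to general
intrinsic pseudo metrics, with the required finiteness as a hypothesis.

We replace these cut-offs by the distance $D_n$ to the complement of a large
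finite set. This function has finite support by definition, and its Lipschitz
constant is at most $1$. In Section \ref{distance} we check that $D_n$
increases to $D$.

In Section \ref{schrod} we put $D_n$ into the ground state identity, and the
theorem follows from a single monotone limit. The same argument covers complete
graphs and intrinsic path metrics on graphs of unbounded degree. The identity
and its use for this problem come from the works above; our contribution is the
choice of test function. The only result quoted in the proof is the standard
criterion \cite[Theorem X.26]{RS}.

Section \ref{example} applies the theorem to a graph which is not regular.

We use the notation of \cite{CTT}. The graph $G=(V,E)$ is locally finite,
$x\sim y$ means $\{x,y\}\in E$, and the weights $\omega:V\to\,]0,+\infty[$ and
$c:E\to\,]0,+\infty[$ are fixed. Functions on $V$ are real valued unless stated
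otherwise, and $C_0(V)$ consists of those with finite support. The inner
product and the norm are always those of $l^2_\omega(V)$:
\[
\langle f,g\rangle=\sum_{x\in V}\omega_x^2f(x)g(x).
\]
Given $W:V\to\R$, the Schr\"odinger operator $H=\Delta_{\omega,c}+W$ acts on
any function by
\[
(Hf)(x)=\frac{1}{\omega_x^2}\sum_{y\sim x}c_{x,y}\big(f(x)-f(y)\big)+W(x)f(x).
\]
It is symmetric on the domain $C_0(V)$.

\begin{defi}
Given edge lengths $p:E\to\,]0,+\infty[$, let $d_p(x,y)\leq+\infty$ be the
infimum of the lengths of the paths joining $x$ to $y$. Write $\widehat V$ for
the completion of $(V,d_p)$, and $V_\infty=\widehat V\setminus V$. The
{\rm distance to the boundary} is
\[
D(x)=\inf_{z\in V_\infty}d_p(x,z),
\]
with the conventions $\inf\emptyset=+\infty$ and $1/\infty=0$.
\end{defi}

A path leaving $x$ has length at least $\min_{y\sim x}p_{x,y}>0$. Hence every
vertex is isolated in $\widehat V$, and $D>0$ on $V$.

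\section{The distance to the boundary}\label{distance}

In this section $G$ is connected and infinite. Then $V$ is countable, and we
can choose finite sets $K_1\subset K_2\subset\cdots$ with union $V$. We put
\[
D_n(x)=d_p(x,V\setminus K_n)<+\infty .
\]
This function vanishes outside $K_n$, and $|D_n(x)-D_n(y)|\leq d_p(x,y)$ by the
triangle inequality.

\begin{lemm}\label{exhaust}
For every vertex $x$, the sequence $D_n(x)$ increases to $D(x)$.
\end{lemm}

\begin{demo}
The sequence is non decreasing; call its limit $\delta(x)\in[0,+\infty]$. Since
$K_n$ is finite, each point of $V_\infty$ is a limit of vertices outside $K_n$.
Thus $D_n\leq D$, and $\delta\leq D$.

If $x\in K_n$, splitting off the first edge of a path from $x$ to
$V\setminus K_n$ gives $D_n(x)=\min_{y\sim x}\,(p_{x,y}+D_n(y))$. The minimum
is over a fixed finite set, so in the limit
\[
\delta(x)=\min_{y\sim x}\big(p_{x,y}+\delta(y)\big)\qquad\text{for all }x\in V.
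\]
To prove $D(x)\leq\delta(x)$ we may suppose $\delta(x)<\infty$. Start from
$x_0=x$ and move at each step to a neighbor realizing the minimum, so that
$p_{x_j,x_{j+1}}=\delta(x_j)-\delta(x_{j+1})$. This infinite path has length at
most $\delta(x)$. It therefore converges to some $z\in\widehat V$ with
$d_p(x,z)\leq\delta(x)$. As vertices are isolated and $x_{j+1}\neq x_j$ for all
$j$, the point $z$ lies in $V_\infty$. Hence $D(x)\leq\delta(x)$.
\end{demo}

\begin{rem}
The recursion is Bellman's equation for shortest paths. Obtaining an infinite
path from local finiteness is the classical idea of K\"onig's lemma. It also
underlies \cite[Theorem A.1]{HKMW} and a similar construction of rays on metric
graphs in \cite{Ha}.
\end{rem}

\section{Schr\"odinger operators with a confining potential}\label{schrod}

We assume that, for some $N>0$,
\begin{equation}\label{intr}
\sum_{y\sim x}c_{x,y}\,d_p(x,y)^2\leq N\omega_x^2\qquad\text{for all }x\in V.
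\end{equation}
In the terminology of \cite{HKMW}, the metric $d_p/\sqrt N$ is intrinsic. This
holds in the setting of \cite{CTT}, where the degree is at most $N$ and
$p_{x,y}=\min\{\omega_x,\omega_y\}/\sqrt{c_{x,y}}$. Indeed, the sum then has at
most $N$ terms, each bounded by $c_{x,y}p_{x,y}^2\leq\omega_x^2$.

\subsection{An Agmon-type estimate}

The first lemma is the usual consequence of the ground state identity (see
\cite{HK} and \cite[Lemma 4.4]{CTT}). We include the whole computation.

\begin{lemm}\label{agmon}
Assume (\ref{intr}). Let $\lambda\in\R$ and let $v\in l^2_\omega(V)$ solve
$(H-\lambda)v=0$. If $f\in C_0(V)$ is $1$-Lipschitz for $d_p$, then
\[
\langle fv,(H-\lambda)(fv)\rangle\leq\frac N2\,\|v\|^2 .
\]
\end{lemm}

\begin{demo}
Subtracting $f\cdot(H-\lambda)v=0$ from $(H-\lambda)(fv)$, we find
\[
\omega_x^2\,\big((H-\lambda)(fv)\big)(x)
=\sum_{y\sim x}c_{x,y}\big(f(x)-f(y)\big)v(y).
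\]
Multiply by $f(x)v(x)$, sum over $x$, and group the two terms belonging to each
edge. All sums are finite, and $2v(x)v(y)\leq v(x)^2+v(y)^2$, so
\begin{align*}
\langle fv,(H-\lambda)(fv)\rangle
&=\sum_{\{x,y\}\in E}c_{x,y}\big(f(x)-f(y)\big)^2v(x)v(y)\\
&\leq\frac12\sum_{x\in V}v(x)^2\sum_{y\sim x}c_{x,y}\big(f(x)-f(y)\big)^2 .
\end{align*}
By (\ref{intr}), the inner sum is at most $N\omega_x^2$.
\end{demo}

\begin{theo}\label{vanish}
Assume (\ref{intr}). Suppose that $\lambda\in\R$ and $\kappa>0$ satisfy
\begin{equation}\label{form}
\langle u,(H-\lambda)u\rangle\geq
\sum_{x\in V}\Big(\frac{N}{2D(x)^2}+\kappa\Big)\omega_x^2u(x)^2
\qquad\text{for all }u\in C_0(V).
\end{equation}
Then the only solution $v\in l^2_\omega(V)$ of $(H-\lambda)v=0$ is $v=0$.
\end{theo}

\begin{demo}
Distinct connected components are at infinite distance, so the hypotheses pass
to each of them. On a finite component, take $u=v$ in (\ref{form}). We may thus
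suppose that $G$ is connected and infinite.

Inequality (\ref{form}) with $u=D_nv$ and Lemma \ref{agmon} with $f=D_n$ give
\[
\sum_{x\in V}\Big(\frac{N}{2D(x)^2}+\kappa\Big)D_n(x)^2\,\omega_x^2v(x)^2
\leq\frac N2\,\|v\|^2 .
\]
By Lemma \ref{exhaust}, the coefficient of $\omega_x^2v(x)^2$ increases to
$N/2+\kappa D(x)^2$, whether $D(x)$ is finite or not. Monotone convergence
yields
\[
\frac N2\,\|v\|^2+\kappa\sum_{x:\,v(x)\neq0}D(x)^2\omega_x^2v(x)^2
\leq\frac N2\,\|v\|^2 .
\]
Since $\|v\|<\infty$ and $D>0$, we conclude that $v=0$.
\end{demo}

\subsection{Essential self-adjointness}

\begin{theo}\label{main}
Let $H=\Delta_{\omega,c}+W$ on a locally finite graph $G$. Suppose that:
\begin{description}
\item (i) the degree is at most $N$ and
$p_{x,y}=\min\{\omega_x,\omega_y\}/\sqrt{c_{x,y}}$, or, more generally, $p$ and
$N$ satisfy (\ref{intr});
\item (ii) for some $M\in\R$ and every vertex $x$,
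\[
W(x)\geq\frac{N}{2D(x)^2}-M .
\]
\end{description}
Then $H$ is essentially self-adjoint on $C_0(V)$.
\end{theo}

\begin{rem}
Theorem 4.2 of \cite{CTT} is the first case of (i), with the additional
assumption that $(G,d_p)$ is non complete and regular. Likewise, Theorem
\ref{vanish} contains Theorem 4.1 of \cite{CTT}, which also has
$\max(D^{-2},1)$ in place of $D^{-2}$ in (\ref{form}).
\end{rem}

\begin{demo}
For $u\in C_0(V)$ we have
\[
\langle u,\Delta_{\omega,c}u\rangle
=\sum_{\{x,y\}\in E}c_{x,y}\big(u(x)-u(y)\big)^2\geq0 .
\]
So (ii) gives (\ref{form}) with $\lambda=-M-1$ and $\kappa=1$. By
\cite[Theorem X.26]{RS}, a densely defined symmetric operator $A$ with
$\langle u,Au\rangle\geq\|u\|^2$ on its domain is essentially self-adjoint if
and only if $\ker A^*=\{0\}$. Take $A=H-\lambda$ on $C_0(V)$, and let
$v\in\ker A^*$. (Over the complex numbers, treat the real and imaginary parts
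of $v$ separately.) Testing against the indicator function of each vertex shows
that $(H-\lambda)v=0$ pointwise. Theorem \ref{vanish} gives $v=0$.
\end{demo}

\begin{rem}
A magnetic field can be added. Replace $f(y)$ by $e^{i\theta_{x,y}}f(y)$ in the
definition of $H$, where $\theta_{y,x}=-\theta_{x,y}\in\R$, and let $u$ and $v$
be complex valued. The Laplacian stays non negative. In the proof of Lemma
\ref{agmon}, the product $v(x)v(y)$ becomes
${\rm Re}\big(\overline{v(x)}\,e^{i\theta_{x,y}}v(y)\big)$, which is symmetric
in $x,y$ and at most $(|v(x)|^2+|v(y)|^2)/2$. The rest is unchanged, so
\cite[Theorem 1]{MT1} holds as stated, with no regularity assumption.
\end{rem}

\section{An example without regularity}\label{example}

The following graph is taken, with a shift of one index, from
\cite[Section 4.1.2]{CTT}. Let $G$ be the square grid on $\N\times\Z$, with
\[
p_{(n,k),(n+1,k)}=2^{-n-1},\qquad p_{(n,k),(n,k+1)}=\frac1{n+1}.
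\]
Choose any weight $\omega$ and put
$c_{x,y}=\min\{\omega_x,\omega_y\}^2/p_{x,y}^2$. Then the first case of (i)
holds with $N=4$.

The path $(n,k),(n+1,k),\dots$ has length $2^{-n}$, so $D(n,k)\leq2^{-n}$. On
the other hand, a vertex with $n\leq m$ is at distance at least $2^{-m-1}$ from
all others, so $n\to\infty$ along any sequence converging to a point of
$V_\infty$. Since $(n,k)\mapsto2^{-n}$ is $1$-Lipschitz, we get
$D(n,k)=2^{-n}$. Joining two vertices through the row $\{m\}\times\Z$ and
letting $m\to\infty$ shows that the diameter is at most $2$.

The level sets of $D$ are thus the rows, which are bounded and infinite. The
graph is not regular, and no non zero function of $D$ has finite support, even
after restriction to a large ball. Nevertheless, Theorem \ref{main} shows that
$\Delta_{\omega,c}+W$ is essentially self-adjoint as soon as
$W(n,k)-2\cdot4^n$ is bounded from below.

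\end{document}
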